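# On color delocalization without a thermodynamic singularity in strongly coupled lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the proposal that, at vanishing chemical potentials, a single critical temperature without latent heat separates localized from delocalized color fields. We prove it for the SU(3) Kogut–Susskind Hamiltonian in 3+1 dimensions at strong but finite coupling, with link representations $1,3,\bar 3$ and any number $N_f\ge3$ of dynamical Wilson quarks. The order parameter is the probability that color electric flux extends to infinity. It vanishes below a unique critical temperature, for which we give explicit bounds, and is positive above it. The pressure and the gauge boson pair condensate are analytic at every positive temperature. The continuum limit is not treated.

PACS numbers: 12.38.Gc, 12.38.Mh, 64.60.ah

## 1. Introduction

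Whether a sharp temperature separates hadronic matter from the quark-gluon plasma is a basic question about QCD. Without quarks, deconfinement was predicted at strong coupling [1] and proved on the lattice [2]. Mean field arguments [3] and simulations of effective theories [4] indicate that light quarks remove the singularity. Simulations at physical quark masses find a crossover near 157 MeV [5]. Regions of analyticity have been established for Euclidean gauge-Higgs systems [6], but we know of no proof covering the whole temperature axis for SU(3) with quarks in 3+1 dimensions.

Motivated by heavy ion data, Kabana and Minkowski [7] proposed that color fields delocalize at a unique temperature, without latent heat. Their order parameter is, by hypothesis, the gauge boson pair condensate. They match a hadron gas to a modified quark-gluon gas, adjusting two parameters to make pressure and energy density continuous at a chosen temperature. This produces a kink in the energy density and a jump in the sound velocity, in conflict with a crossover.

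Deconfinement has also been described as percolation of flux strings [8]. In spin models percolation can occur without a thermodynamic singularity, along the Kertész line [9]. Satz [10] suggested that this happens in QCD, and Ghanbarpour and von Smekal [11] raised the possibility for center-electric flux. For $\mathbb Z_2$ gauge theories there are numerical results, together with a classical case that reduces exactly to independent bonds [12]. Uniqueness of a percolation threshold is usually derived from independence or from correlation inequalities, and we have neither for SU(3).

In this paper we derive both the unique temperature of Ref. [7] and the absence of latent heat from an SU(3) gauge Hamiltonian, with no matching conditions. We also prove that the thermodynamic functions have no singularity of any order at any positive temperature. To our knowledge this is the first proof of the scenario of Refs. [10, 11] in a non-abelian gauge theory with dynamical quarks. It covers the flavor sets $u,d,s$ and $u,d,s,c$.

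Gauss's law, quark hopping and the magnetic term are all kept. The restrictions are strong coupling and the minimal truncation of the link representations [13]. Without quarks, simulations of this truncation on a diamond lattice show the usual deconfinement transition [14].

## 2. Hamiltonian, gauge boson condensate and electric flux

We use lattice units. Let $\Lambda\subset\mathbb Z^3$ be a cube centered at the origin, with link set $\mathcal E$. Each link $\ell$ carries the space $1\oplus(3\otimes\bar3)\oplus(\bar3\otimes3)$, whose summands we label $\omega_\ell=0,+,-$. The link is *empty*, $n_\ell=0$, if $\omega_\ell=0$. Otherwise it is *occupied*, $n_\ell=1$. The link matrices $U_\ell$ are projected onto this space.

The Hamiltonian [15] is

$$H=\sigma N+\sum_{x,f}M_f\,q_{xf}+\sum_bV_b,\qquad N=\sum_\ell n_\ell .\tag{1}$$

Here $q_{xf}=\bar\psi_{xf}\psi_{xf}+6$ counts quarks plus antiquarks of flavor $f$ at $x$. The index $b$ runs over links and plaquettes:

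$$V_\ell=-\tfrac12\sum_f\psi^\dagger_{xf}(i\alpha_i+\gamma^0)U_\ell\,\psi_{x+\hat\imath,f}+\text{h.c.},\qquad V_\square=-\kappa\,\mathrm{tr}\,U_\square+\text{h.c.}\tag{2}$$

The couplings are $\sigma=2g^2/3$, $\kappa=1/g^2$ and $M_f=m_f+3$, with $m_f\ge0$. We need two properties of the interactions.

(i) Each $V_b$ is gauge invariant, is even in the quark fields, and acts only on the sites and links of $b$. Also $\|V_b\|<J$, with $J$ independent of $g\ge1$.

(ii) $V_b$ has no matrix elements between two states in which all links of $b$ are empty.

Let $P=\prod_xP_x$ be the projector imposing Gauss's law. With $\beta=1/T$, the pressure is

$$p=T\lim_{\Lambda}|\Lambda|^{-1}\log Z_\Lambda,\qquad Z_\Lambda=\mathrm{Tr}\,Pe^{-\beta H}.\tag{3}$$

The limit exists because $\log Z_\Lambda$ is superadditive up to surface terms. To see this, delete the $V_b$ crossing a cut and keep only states in which the crossing links are empty.

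The energy density, the sound velocity and the gauge boson pair condensate are

$$\varrho_e=Tp'-p,\qquad v_s^2=\frac{p'}{Tp''},\qquad \mathcal B^2=g^2(\sigma\partial_\sigma-\kappa\partial_\kappa)\,p+\text{const},\tag{4}$$

where primes denote $d/dT$. The condensate is $g^2$ times the magnetic minus the electric energy density, the lattice form of $\frac14\langle F^A_{\mu\nu}F^{\mu\nu A}\rangle$.

The $\omega_\ell$ are commuting gauge invariant observables. If $\Pi_\omega$ projects on a flux pattern $\omega$, their thermal distribution is

$$\mu(\omega)=Q(\omega)/Z_\Lambda,\qquad Q(\omega)=\mathrm{Tr}\,P\,\Pi_\omega e^{-\beta H}.\tag{5}$$

Occupied links join sites into clusters. A finite cluster is surrounded by empty links, so Gauss's law makes it a color singlet by itself. We therefore take as order parameter

$$\theta(T)=\lim_{r\to\infty}\limsup_\Lambda\ \mu(\text{occupied links connect the origin to distance } r).\tag{6}$$

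Color is localized in finite singlet clusters if $\theta=0$, and delocalized if $\theta>0$.

## 3. Construction of the thermal state including interactions

Put $t=\sigma/T$. With a constant $t_0\ge5$ fixed below, we distinguish two ranges:

1) the dilute range $t\ge t_0$, where occupied links are rare;

2) the dense range $0<t\le t_0$, where the flux cannot be treated as a perturbation.

Two standard tools serve in both ranges.

The first is an operator expansion, which we estimate as in Ref. [16]. Write $H=H_0+\sum_bV_b$, where $H_0$ is a sum of single-site and single-link terms. For a set $B$ of interaction terms, let $H_0^B$ be the part of $H_0$ on their sites and links. Then

$$e^{-\tau H}=\sum_BT_B\,e^{-\tau(H_0-H_0^B)},\qquad T_B=\sum_{B'\subset B}(-1)^{|B\setminus B'|}e^{-\tau(H_0^B+\sum_{b\in B'}V_b)}.\tag{7}$$

The operator $T_B$ factorizes over parts of $B$ that share no site. It is the sum of those Taylor terms of the exponential which contain every $V_b$ with $b\in B$. Cauchy's estimate therefore gives, for $\rho>1$,

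$$\|T_B\|\le(\rho-1)^{-|B|}\max_{|z_b|=\rho}\big\|e^{-\tau(H_0^B+\sum_{b\in B} z_bV_b)}\big\|.\tag{8}$$

The second tool is the cluster expansion [17]. On a graph of degree at most 8, give each connected set $X$ (a polymer) a weight with $|\zeta(X)|\le\epsilon^{|X|}$. Sum $\prod\zeta(X)$ over families of disjoint polymers, or of disjoint and non-adjacent ones. For small $\epsilon$ the following hold, uniformly in the graph.

- The sum is nonzero, and its logarithm is a convergent series over clusters of polymers.
- Majorize each term of the series using the bound on $\zeta$, and multiply it by $e^{6m}$, where $m$ is the size of its support. The terms containing a given vertex then have a total that tends to zero with $\epsilon$.
- In particular, forbidding $m$ vertices changes the sum by a factor of at most $e^m$.

We proceed in three steps.

### I: The dilute range

Take the first two terms of Eq. (1) as $H_0$. Let $\Pi_b$ project on states in which some link of $b$ is occupied. By (ii), every unit vector $\chi$ satisfies

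$$\sqrt\sigma\,|\langle\chi,V_b\chi\rangle|\le2\sqrt\sigma J\|\Pi_b\chi\|\le\tfrac{\sigma}{10}\langle\chi,\Pi_b\chi\rangle+10J^2 .$$

A link belongs to at most five terms, so $\sum_b\frac\sigma{10}\Pi_b$ is at most half the electric energy of the links involved. We use $\|e^{-A}\|\le\exp(-\min_\chi\mathrm{Re}\langle\chi,A\chi\rangle)$ in Eq. (8), with $\rho=\sqrt\sigma$, and obtain

$$\|T_B\|\le\big[e^{10J^2|\tau|}/(\sqrt\sigma-1)\big]^{|B|}.\tag{9}$$

The unused half of the electric energy keeps this bound valid for slightly complex $\tau$ and couplings.

Fix a large $\tau_0$ and assume $\sigma\tau_0\ge t_0$. Suppose first that $\beta\ge\tau_0$. Divide $\beta$ into equal slices of length $\tau\in[\tau_0,2\tau_0)$, and insert $P$ and Eq. (7) in each slice. On each site or link outside $B$, split the free evolution into the projector on the empty state and an excited part.

Mark the cell $(x,i)$ if, in slice $i$, the site $x$ belongs to a term of $B$, is excited, or is an endpoint of an excited link. In an unmarked cell the site and all its links carry rank-one vacuum projectors, on which $P_x=1$. All operators are even, so the trace factorizes over connected sets of marked cells, as in the usual quantum contour expansions [18]. These sets are the polymers.

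Each interaction term or excitation marks at most four cells. It contributes to the norm a factor of at most

$$\epsilon_1=\max\big\{e^{-t_0/2},\ e^{-\tau_0},\ e^{30J^2\tau_0}/(\sqrt\sigma-1)\big\}.$$

The number of ways to mark a polymer $X$, and the dimension of the space traced over, grow at most exponentially in $|X|$. Hence $|\zeta(X)|\le\epsilon^{|X|}$ with $\epsilon=C\epsilon_1^{1/4}$, where $C$ depends only on $N_f$. We fix $t_0$ and $\tau_0$ large, and then take $\sigma$ large, so that $\epsilon$ is small.

If $t_0/\sigma\le\beta<\tau_0$, we use a single slice and do not split the site evolution. Every unmarked site then gives the same factor, the partition function of its color singlet states. This factor is at least 1 for real parameters, and at least $\frac12$ in modulus nearby. Dividing it out leaves the same polymer bound.

Thus $Z_\Lambda\ne0$ in a complex neighborhood, independent of $\Lambda$, of every point of the dilute range.

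Finally, insert the projector requiring a given self-avoiding path of $r$ links from the origin to be occupied. In the first slice all sites of the path must lie in one polymer $X$, which excludes at most $9|X|$ cells from the other polymers. For small $\epsilon$ the probability is therefore at most

$$\sum_{X\ni(0,1),\ |X|>r}(e^9\epsilon)^{|X|}\le10^{-r}.$$

There are at most $6^r$ such paths, so $\theta=0$ throughout the dilute range.

### II: The weights imposed by Gauss's law

In the dense range we start from $H_0=\sigma N$. For $W\in\mathrm{SU}(3)$ put

$$L=\mathrm{tr}\,W=u+iv,\qquad Y=\det(1+W)=2(1+u).$$

The quark Fock space at a site has character $Y^k$, with $k=4N_f\ge12$. For $H_0$ alone, Eq. (5) becomes

$$Q_0(\omega)=e^{-tN(\omega)}\prod_xI_k\,w(n_+(x),n_-(x)),\tag{10}$$

where $n_\pm(x)$ count the triplet and antitriplet link ends at $x$, and

$$I_k=\int Y^k\,dW,\qquad\langle F\rangle=I_k^{-1}\!\int F\,Y^k\,dW,\qquad w(n_+,n_-)=\langle L^{n_+}\bar L^{n_-}\rangle .\tag{11}$$

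The integer $I_kw$ counts color singlets at the site. Equation (10) is the flux representation of the Polyakov loop model of Refs. [4, 11] at unit quark fugacity. Our main estimate says that $w$ is nearly multiplicative.

**Lemma 1.** *Let $N_f\ge3$. All weights $w$ with $n_++n_-\le6$ are positive. Occupying one more link at a site multiplies $w$ by a factor in $[1.9,\,3.25]$. Write $w[a,c]$ for the weight as a function of two of the six links, with the others fixed. Then*

$$\left|\log\frac{w[a,c]\,w[a',c']}{w[a,c']\,w[a',c]}\right|\le0.18 .\tag{12}$$

**Proof.** *The region $u\le0$.* On SU(3) we have $-\frac32\le u\le3$ and $v^2\le\frac{27}4$. The Haar integrals of $(L+\bar L)^n$ for $n=0,\dots,6$ are $1,0,2,2,12,30,130$. They give $I_4=92$ and $I_6=2074$. By Cauchy–Schwarz, $I_{k+2}/I_k$ increases along even $k$, so $I_k\ge2074\cdot22.5^{(k-6)/2}$.

For $u\le0$ the density $Y^k/I_k$ is thus at most $2^k/I_k<1.8\cdot10^{-4}$. For $u<-1$ we have $|Y|\le1$. The contribution of that region to $\langle kv^2/|1+u|\rangle$ is therefore at most $13.5\,k/I_k<10^{-5}$.

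*Two Schwinger–Dyson identities.* Normalize the generators by $\mathrm{tr}\,T^AT^B=\delta^{AB}$. The Fierz identity and $\mathrm{tr}\,W^2=L^2-2\bar L$ give $\Delta L=-\frac83L$ and

$$|\nabla u|^2=\frac{(3-u)(1+u)}2+\frac{v^2}6,\qquad|\nabla v|^2=\frac{(3-u)^2}6-\frac{v^2}2,\qquad\nabla u\cdot\nabla v=-\frac{v(3+2u)}3.\tag{13}$$

For a Lipschitz function $\phi(u)$ put $\mathcal D\phi=\phi'+k\phi/(1+u)$. The divergences of $Y^k\phi\nabla u$ and $Y^k\phi\,v\nabla v$ integrate to zero. Hence

$$\big\langle\mathcal D\phi\,[(3-u)(1+u)+v^2/3]\big\rangle=\tfrac{16}3\langle u\phi\rangle,\tag{14}$$

$$\big\langle v^2\,[19\phi+2(3+2u)\mathcal D\phi]\big\rangle=\langle(3-u)^2\phi\rangle.\tag{15}$$

Define the moments restricted to $u>0$,

$$S_j=\langle u^j1_{u>0}\rangle,\qquad S'_j=\langle u^jv^21_{u>0}\rangle,\qquad r_j=S_{j+1}/S_j .$$

By Cauchy–Schwarz, $r_0\le r_1\le\dots\le3$.

*Moments of $u$.* For $j\ge1$ take $\phi=u^j1_{u>0}$. Equation (14) becomes

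$$(k+j+\tfrac{16}3)\,r_j=3k+2j+\frac{3j}{r_{j-1}}+e_j,\qquad e_j=\frac{\langle v^2\mathcal D\phi\rangle}{3S_j}.\tag{16}$$

Equation (15) gives $6\langle v^2\mathcal D\phi\rangle\le9S_j$, so $0\le e_j\le\frac12$.

For $\phi=1$, Eq. (14) and $r_0\ge\langle u\rangle$ give $(k+\frac{16}3)r_0\ge3k-10^{-5}$. In particular $r_0\ge2.07$. Subtracting consecutive relations, we find for all $j\ge0$

$$(k+j+\tfrac{19}3)(r_{j+1}-r_j)\le\tfrac52+10^{-5}+\frac3{r_j}-r_j\le1.88 .$$

Therefore

$$2.07\le r_j\le3,\qquad1\le r_{j+1}/r_j\le1.05 .\tag{17}$$

*Moments of $v$.* Equation (17) implies

$$\frac{\langle u^j(3-u)^21_{u>0}\rangle}{S_{j+2}}=\frac{(3-r_j)^2+r_j(r_{j+1}-r_j)}{r_jr_{j+1}}\le\Big(\frac3{2.07}-1\Big)^2+0.05<0.252 .$$

On $0<u\le3$ we have $(3+2u)/(1+u)\ge\frac94$ and $(3+2u)/u\ge3$. The bracket in Eq. (15) is thus at least $(73+6j)u^j$ there, and

$$S'_j\le\frac{0.26}{73+6j}\,S_{j+2}.\tag{18}$$

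For $j=0$ we again use $\phi=1$. The region $u\le0$ then adds less than $0.004$, which is absorbed in the constant $0.26$ because $S_2>4$.

*The weights.* Nonnegativity of the squared Vandermonde determinant of $W$ reads

$$v^2(v^2+2u^2+24u+18)\le(3-u)^3(1+u).$$

For $u\ge0$ this gives $v^2\le(3-u)^3/18$. Hence $v^2\le\frac32$, $uv^2\le\frac12$ and $u^2v^2\le\frac12$.

Let $n=n_++n_-$. In $\mathrm{Re}\,L^{n_+}\bar L^{n_-}$ the coefficient of $u^n$ is 1, and that of $u^{n-2i}v^{2i}$ is at most $\binom n{2i}$ in modulus. For $n=4,5,6$ the terms with $i\ge2$ contribute at most $1.5S'_0$, $2.5S'_0$ and $9.75S'_0$ on $u>0$. Each is less than $0.002\,S_n$, by Eqs. (17) and (18). The region $u\le0$ contributes less than $0.0002\,S_n$, since $\int|L|^n dW\le6^{n/6}$. Altogether

$$\Big|\frac w{S_n}-1\Big|\le\binom n2\frac{0.26}{61+6n}+0.0022 .$$

So $w>0$, and

$$|\log(w/S_n)|\le0.021\ \ (n\le4),\qquad0.032\ \ (n=5),\qquad0.044\ \ (n=6).\tag{19}$$

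One more occupied link therefore multiplies $w$ by a factor between $2.07e^{-0.076}>1.9$ and $3e^{0.076}<3.25$.

In Eq. (12) we may assume $a\ne a'$ and $c\ne c'$. If both pairs contain the empty state, the four weights have orders $n,n+1,n+1,n+2$ with $n\le4$. The bound is then $0.05+0.021+2(0.032)+0.044=0.179$. Otherwise the factors $S_n$ cancel, and the bound is $4(0.044)=0.176$. ∎

Let $\mu_0$ be the normalized form of $Q_0$ for real $t$. The *influence* $C_{j\ell}$ is the largest change, in total variation, of the conditional law of link $j$ when only link $\ell$ is altered.

Changing logarithmic weights by a function of oscillation $d$ changes any probability by at most $d/4$. Indeed, along a linear interpolation the derivative of the probability is a covariance bounded by $d/4$. Lemma 1 thus gives $C_{j\ell}\le0.045$ for $\mu_0$ when the two links share a site. Otherwise $C_{j\ell}=0$. A link has ten neighbors, so **all row and column sums of the influence matrix are at most 0.45, at every temperature**.

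### III: Masses, hopping and magnetic energy in the dense range

We now count the mass terms among the $V_b$, enlarging $J$. Apply Eqs. (7) and (8) with $\tau=t/\sigma$ and $\rho=\sigma$. For complex $t$ within distance 1 of $[0,t_0]$, they give $\|T_B\|\le(C'/\sigma)^{|B|}$, with $C'$ independent of $\sigma$.

For fixed $\omega$, the space of a link outside $B$ is a tensor product with one factor at each endpoint. The trace in Eq. (5) therefore factorizes over the components of $B$ and the remaining sites. Divide by $Q_0(\omega)$ and use $I_kw\ge1$. The result is a sum over disjoint polymers $X\subset\Lambda$, with weights bounded by $(C''\sigma^{-1/4})^{|X|}$. Each weight depends on $\omega$ only through the links touching $X$.

The cluster expansion now gives

$$Q=Q_0\,e^{\Phi},\qquad\Phi=\sum_{A\subset\mathcal E}\Phi_A(\omega_A),\qquad\|\Phi\|:=\max_\ell\sum_{A\ni\ell}e^{|A|}\max|\Phi_A|\le\delta,\tag{20}$$

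where $\delta\to0$ as $\sigma\to\infty$, uniformly in $\Lambda$. The $\Phi_A$ are holomorphic in $t$ and the couplings, and real for real parameters. Cauchy's estimate also gives $\|\partial_t\Phi\|\le\delta$ on $[0,t_0]$.

It remains to show that such a perturbation creates no zeros. This is a form of Dobrushin–Shlosman complete analyticity [19]. We include a proof because $\Phi$ has infinite range.

**Lemma 2.** *There is $\delta_0>0$, independent of $\Lambda$ and of real $t$, such that $\mu_0(e^\Phi)\ne0$ for every complex $\Phi$ with $\|\Phi\|\le\delta_0$.*

**Proof.** For $D\subset\mathcal E$ and a configuration $\eta$ outside $D$, put $\Xi_D(\eta)=\mu_0(e^\Phi|\eta)$. Let $K=\{e^z:|z|\le\xi\}$, with $\xi\le1$ chosen below. This set is convex. We prove by induction on $|D|$ that $\Xi_D\neq0$, and that $\Xi_D(\eta')/\Xi_D(\eta)\in K$ whenever $\eta$ and $\eta'$ differ on one link. For empty $D$ this holds if $2\delta_0\le\xi$.

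For $\ell\in D$, the number $\Xi_D(\eta)$ is a convex combination of the three values $\Xi_{D\setminus\ell}(\eta,\omega_\ell)$. Its ratio to each of them lies in $K$, so it is nonzero. Iteration gives $\Xi_{D\setminus A}/\Xi_D=e^z$ with $|z|\le\xi|A|$.

This ratio is the density on $A$, relative to $\mu_0(\cdot|\eta)$, of the complex average $\nu(f)=\mu_0(fe^\Phi|\eta)/\Xi_D(\eta)$. For $f$ depending only on $A$ it follows that

$$|\nu(f)|\le e^{\xi|A|}\max|f|,\qquad|\nu(f)-\mu_0(f|\eta)|\le(e^{\xi|A|}-1)\,\mathrm{osc}f .\tag{21}$$

Let $\eta'$ differ from $\eta$ on the link $j$. Then $\Xi_D(\eta')/\Xi_D(\eta)=\nu(Ge^\Psi)$, where $\Psi$ is the change in $\Phi$ and $G=\mu_0(\cdot|\eta')/\mu_0(\cdot|\eta)$. The function $G$ has $\mu_0(\cdot|\eta)$-mean 1 and depends only on the neighbors of $j$. By Lemma 1, $0<G\le c_0$ for an absolute constant $c_0$.

Let $D_R$ consist of the links of $D$ within distance $R$ of $j$. Let $n_R=O(R^3)$ bound the number of links within distance $R+1$, and set $\xi=1/n_R$. Let $\bar G$ be the $\mu_0$-expectation of $G$ given all links outside $D_R$.

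Dobrushin's comparison theorem [20] bounds the effect of the boundary condition by the sum over chains of influences from the support of $G$ to the boundary. Since the row sums are at most $0.45$, we have $\mathrm{osc}\,\bar G\le c_1\,0.45^R$, with $c_1$ absolute.

Let $\Phi_R$ be the sum of the $\Phi_A$ with $A$ meeting $D_R$. Since $\Phi-\Phi_R$ does not depend on $D_R$, we have $\nu((G-\bar G)e^{-\Phi_R})=0$. Consequently

$$\nu(Ge^\Psi)-1=\nu\big(G(e^\Psi-1)\big)+\nu\big((G-\bar G)(1-e^{-\Phi_R})\big)+\big(\nu(\bar G)-1\big).\tag{22}$$

Expand the exponentials and apply Eq. (21) term by term. The right side is at most

$$e\,c_0(e^{2\delta_0}-1)+e\,c_0(e^{n_R\delta_0}-1)+2c_1\,0.45^R$$

in modulus. Choose $R$ so that the last term is at most $\xi/4$. Then choose $\delta_0$ so that the first two together are at most $\xi/4$. The ratio lies within $\xi/2$ of 1, hence in $K$. This closes the induction, and $D=\mathcal E$ gives the lemma. ∎

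From now on $g$ is so large that step I applies and $\delta\le\min(0.01,\delta_0/2)$.

## 4. Results and discussion

Let $p_c$ be the threshold of independent bond percolation on $\mathbb Z^3$. It satisfies $\frac15\le p_c\le\frac12$ [21].

**Theorem.** *Fix $N_f\ge3$ and masses $m_f\ge0$. There is a finite $g_0$ such that, for every $g\ge g_0$, the Hamiltonian (1) has the following properties.*

*(a) At every $T\in(0,\infty)$ the pressure is analytic, jointly in $T$ and the couplings $\sigma,\kappa,M_f$.*

*(b) There is a unique $T_{cr}$ such that $\theta(T)=0$ for all $0<T<T_{cr}$ and $\theta(T)>0$ for all $T>T_{cr}$. The function $\theta$ is nondecreasing, and*

$$\frac{\sigma}{\log[22(1-p_c)/p_c]}\le T_{cr}\le\frac{\sigma}{\log[7(1-p_c)/p_c]}.\tag{23}$$

With the published numerical value $p_c\simeq0.2488$ [22], Eq. (23) gives $0.23<T_{cr}/\sigma<0.33$.

**Proof of (a).** Step I excludes zeros of $Z_\Lambda$ near the dilute range. Near a point $t_1$ of the dense range, $Z_\Lambda$ is a positive constant times $\mu_0(e^{\Phi-(t-t_1)N})$, with $\mu_0$ taken at $t_1$. By Lemma 2 this is nonzero for $e|t-t_1|\le\delta_0/2$.

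Every real parameter point thus has a zero-free neighborhood independent of $\Lambda$. There the functions $Z_\Lambda^{1/|\Lambda|}$ are holomorphic and uniformly bounded, and they converge at real points. By the theorems of Vitali and Hurwitz their limit is holomorphic and nonzero. ∎

By Eq. (4), the energy density and the condensate are analytic. The squared sound velocity is a quotient of analytic functions and cannot jump. The comparison with Ref. [7] is as follows.

| Quantity | Matched model [7] | Hamiltonian (1) |
|---|---|---|
| critical temperature | input | unique, bounded by Eq. (23) |
| latent heat | zero by construction | zero by part (a) |
| energy density | kink | analytic |
| sound velocity | jump | no jump |
| gauge boson condensate | singular by hypothesis | analytic |
| order parameter | the condensate | $\theta$ |

In particular, the condensate cannot vanish above $T_{cr}$ without vanishing at all temperatures. This holds for any subtraction constant in Eq. (4), and for any temperature independent mixing with the quark condensates.

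### The argument for a unique critical temperature

We now prove (b). The essential point is to exclude a return to localization on heating. We use a discrete version of the Helffer–Sjöstrand covariance representation [23] in place of a correlation inequality.

Let $0<t\le t_0$, and let $f$ be an increasing function of the occupation numbers. By Eq. (20),

$$\frac{d}{dt}\mu(f)=-\mathrm{Cov}_\mu(f,h),\qquad h=N-\partial_t\Phi .\tag{24}$$

We show that this covariance is nonnegative.

The perturbation $\Phi$ adds at most $\sum_{A\ni j,\ell}\max|\Phi_A|$ to our bound on $C_{j\ell}$. The influences of the full measure $\mu$ therefore obey

$$\sum_jC_{j\ell}\le0.45+\delta\le0.46 .\tag{25}$$

Let $\mathbb E_j$ be the $\mu$-average over $\omega_j$ with all other links fixed. Let $\mathrm{osc}_\ell F$ be the largest change in $F$ when only $\omega_\ell$ is altered. Then $\mathrm{osc}_\ell\,\mathbb E_\ell F=0$, and for $j\ne\ell$

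$$\mathrm{osc}_\ell\,\mathbb E_jF\le\mathrm{osc}_\ell F+C_{j\ell}\,\mathrm{osc}_jF .\tag{26}$$

The operator $\sum_j(1-\mathbb E_j)$ is self-adjoint in $L^2(\mu)$. Its kernel consists of the constants, because every flux pattern has positive probability. We can therefore solve

$$\sum_j(1-\mathbb E_j)\varphi=h-\mu(h).$$

Writing $\varphi=N+\tilde\varphi$, this equation becomes

$$|\mathcal E|\,\tilde\varphi=\sum_j\mathbb E_j\tilde\varphi+\sum_j\mathbb E_jn_j-\partial_t\Phi-\mu(h).$$

Apply $\mathrm{osc}_\ell$ to both sides. We have $\mathrm{osc}_\ell\,\mathbb E_jn_j\le C_{j\ell}$ and $\mathrm{osc}_\ell\,\partial_t\Phi\le2\delta$. Equations (25) and (26) give

$$\mathrm{osc}_\ell\,\tilde\varphi\le0.46\max_j\mathrm{osc}_j\,\tilde\varphi+0.48,\qquad\text{so}\qquad\max_\ell\mathrm{osc}_\ell\,\tilde\varphi\le\tfrac89 .\tag{27}$$

Occupying an empty link, with either orientation, raises $N$ by 1. It therefore raises $\varphi$ by at least $\frac19$. Now

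$$\mathrm{Cov}_\mu(f,h)=\sum_j\mu\big(\mathrm{Cov}_j(f,\varphi)\big),$$

where $\mathrm{Cov}_j$ is the covariance under $\mathbb E_j$. Since $f$ does not depend on orientations, each conditional covariance equals

$$\pi_j(1-\pi_j)\,\big(f|_{n_j=1}-f|_{n_j=0}\big)\big(\mathbb E_j[\varphi\,|\,n_j=1]-\varphi|_{n_j=0}\big)\ge0,$$

where $\pi_j$ is the conditional occupation probability.

Thus $\mu(f)$ is nondecreasing in $T$ throughout the dense range. This applies to the connection events in Eq. (6). Since $\theta=0$ in the dilute range, $\theta$ is nondecreasing on the whole temperature axis.

To locate the threshold, condition on all links but one. Each of the two orientations contributes $e^{-t}$ to the odds of occupation, multiplied by one factor from Lemma 1 at each endpoint. The perturbation changes the odds by a factor between $e^{-2\delta}$ and $e^{2\delta}$. Therefore

$$7e^{-t}\le\frac{\pi_j}{1-\pi_j}\le22e^{-t}.\tag{28}$$

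Sampling the links one at a time, we can couple $\mu$ between the independent bond models with these two odds. Hence $\theta=0$ if $22e^{-t}<p_c/(1-p_c)$, and $\theta>0$ if $7e^{-t}>p_c/(1-p_c)$. Both limiting values of $t$ lie in $(0,5)$, inside the dense range. Together with monotonicity this proves (b). ∎

### Two extensions

*Small chemical potentials.* Quark chemical potentials of modulus at most 1 only shift the on-site energies of quarks and antiquarks, which remain at least 2. The proof is unchanged.

*Larger truncations.* Keep any finite set of link representations that contains $1,3,\bar3$ and is closed under conjugation. The electric energies are $\sigma\varepsilon_R$, where $\varepsilon_R$ is the Casimir invariant relative to that of the triplet, so $\varepsilon_R\ge1$ for $R\ne1$. For sufficiently large $N_f$ the theorem then holds, apart from the constants in Eq. (23).

Indeed, as $k\to\infty$ the measure in Eq. (11) concentrates at $W=1$, and each site weight tends to $\prod\dim R$. The bound $0.45$ is replaced by a number $\gamma$ that tends to zero. Steps I and III apply with $N$ replaced by $\sum_\ell\varepsilon_{\omega_\ell}$. The bound $\frac89$ in Eq. (27) becomes

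$$\frac{(\gamma+\delta)\max_R\varepsilon_R+2\delta}{1-\gamma-\delta},$$

which is less than 1 for large $N_f$ and $g$. The odds of occupation approach $\sum_{R\ne1}(\dim R)^2e^{-t\varepsilon_R}$. This is at least 18 at $t=0$, so the flux percolates at high temperature.

## 5. Conclusions

For the Hamiltonian (1) at strong coupling, with three or more flavors, color electric flux is localized below a unique temperature and delocalized above it. No latent heat is released. These two conclusions of Ref. [7] follow here from the dynamics. The kink in the energy density, the jump in the sound velocity and the singularity of the condensate are all absent.

Both parts of the theorem rest on Lemma 1. Thermal quarks supply enough color charge at each site that Gauss's law correlates neighboring links only weakly. This excludes a thermodynamic transition and makes the flux network grow monotonically with temperature. A sharp delocalization temperature therefore coexists with a smooth crossover.

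The critical temperature lies at the lattice scale, as in other strong coupling treatments [1], so no value in MeV follows. We have not estimated $g_0$ or determined the behavior of $\theta$ at $T_{cr}$. The cases $N_f\le2$, the untruncated link space and the continuum limit remain open.
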